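# Threshold policies and Whittle indexability for two-state hidden Markov bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every discounted partially observed Markov decision process with two states, two actions and positively correlated transitions has an optimal threshold policy and is Whittle indexable. The rewards, the observation channels and the discount factor are arbitrary, and the transitions may depend on the action. The same conclusion holds under negative correlation when each action has at most one inconclusive signal. This settles the indexability problem for restless bandits with imperfect ACK/NACK feedback, and the threshold conjecture for collapsing bandits. We also construct a negatively correlated arm with binary signals that has no optimal threshold policy and is not indexable. The conjecture of Meshram, Manjunath and Gopalan is therefore true under positive correlation and false in general.

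## 1. Introduction

### The problem

An *arm* has a hidden state in $\{0,1\}$. In each period the controller chooses an action $a\in\{0,1\}$, called passive or active respectively. If the state is $i$, the controller earns an expected reward $r_a(i)$ and observes a signal with law $\nu_{a,i}$ on an arbitrary measurable space. Any observed reward is regarded as part of the signal. The state then moves according to a stochastic matrix $P_a$. Positive correlation means
$$\det P_a=P_a(1,1)-P_a(0,1)\ge0 .$$

Following Whittle [15], a subsidy $\lambda$ is paid for each passive period. Rewards are discounted by $\beta\in(0,1)$. Let $p$ be the posterior probability of state 1. Let $D_\lambda(p)$ be the optimal value when the first action is active, minus the optimal value when the first action is passive.

The arm is *indexable* if the set of beliefs at which passivity is optimal grows with $\lambda$. Whittle's index policy is defined only for indexable arms. We ask whether the arm is indexable, and whether a threshold rule in $p$ is optimal.

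### Previous results

In the following works the passive action gives no signal.

* **Perfect observation.** Liu and Zhao [9] proved both properties for all $\beta$ when $P_0=P_1$. Mate, Killian, Xu, Perrault and Tambe [11] studied $P_0\ne P_1$ ("collapsing bandits"). They proved threshold optimality under sufficient conditions and showed that it implies indexability. Their Conjecture 1 asserts that threshold optimality always holds. A recent multi-state extension [6] also needs restrictions on the parameters.

* **Noisy binary signals.** Meshram, Manjunath and Gopalan [12] let an activation succeed with probability $\rho_i$ in state $i$, where $0<\rho_0<\rho_1<1$. They proved threshold optimality if $0\le\det P_1\le\frac15$ and $|\det P_0|\le\frac15$, or if $-\frac13\le\det P_1\le0$ and $|\det P_0|\le\frac13$. They proved indexability if in addition $\beta<\frac13$. Their Conjecture 1 asserts threshold optimality for all parameters, and their Remark 4 anticipates indexability without these restrictions. See also [4].

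* **ACK/NACK feedback.** Here $P_0=P_1=P$, $\rho_0=0$ and $\rho_1=1-\epsilon$. Put $\Delta=\det P$. Liu, Weber and Zhang [8] proved threshold optimality for $\beta\le1/((3-\epsilon)\Delta)$ when $\Delta>0$, and for $\beta\le1/((5-2\epsilon)|\Delta|)$ when $\Delta<0$. They obtained indexability under further conditions, such as $\beta\le\frac12$. In 2026 Niño-Mora [13] verified sufficient conditions for indexability in several ranges of thresholds when $\Delta>0$. He left the remaining range open, with supporting numerical evidence.

### New results

Call a signal *conclusive* if it has likelihood zero in one of the two states.

**Theorem 1.** *Let the rewards and $\beta\in(0,1)$ be arbitrary. Assume one of the following.*

* **(A)** *$\det P_0\ge0$ and $\det P_1\ge0$. The signal laws of both actions are arbitrary.*
* **(B)** *$\det P_0\le0$ and $\det P_1\le0$, and each action has at most one inconclusive signal.*

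*If all signals of action $a$ are conclusive, the condition on $\det P_a$ may be dropped.*

*Then there is a continuous function $W:[0,1]\to\mathbb R$, either constant or strictly monotone, such that*
$$\operatorname{sign}D_\lambda(p)=\operatorname{sign}\big(W(p)-\lambda\big)\qquad\text{for all }p,\lambda .$$
*In particular, a threshold policy is optimal for every subsidy, the arm is indexable, and $W$ is its Whittle index.*

Theorem 1 settles the ACK/NACK model for all parameters and both signs of $\Delta$. It proves the conjecture of [11] for the discounted criterion, and it proves the conjecture of [12] under positive correlation. Taking $\lambda=0$ gives a structure theorem for two-state, two-action problems in which both actions may be informative.

The restriction on signals in (B) cannot be removed.

**Theorem 2.** *In the model of [12], take*
$$P_0=P_1=J:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \rho_0=\frac{210}{331},\qquad\rho_1=\frac{231}{331},$$
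*with reward 1 for each success. For every $\beta$ sufficiently close to 1 the arm is not indexable, and for some subsidy no threshold policy is optimal. For each such $\beta$, the same holds for all transition matrices sufficiently close to $J$.*

Thus Conjecture 1 of [12] is false as stated. We do not treat the average-reward criterion, or the general case of determinants of opposite signs.

### The method

The starting point is Li's proof [7] of Ross's conjecture on moving-target search. A positive matrix with positive determinant is an increasing contraction of log-odds. Li uses this to show that two competing action sequences differ by local changes at nested prefixes. One projective sign condition then controls all these changes at once.

In the search problem there is a single history along which the process continues. With noisy signals the trajectories branch, so the comparison of two words is no longer available. We instead interchange whole random *excursions*: a downward excursion under one action and an upward excursion under the other. Contraction shows that the excursions are nested, and it orders the endpoints of their two concatenations. A projective sign condition again controls the sum.

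The interchange is in the spirit of the arguments of Feldman [2] and Kelley [5] for a static hidden state. The break-even subsidy $c(x)$ used below is a ratio of Gittins type [3], and ladder times come from the fluctuation theory of random walks. Part (B) uses the cobweb idea of MacPhee and Jordan [10].

## 2. Preliminaries

Vectors and matrices are indexed by $\{0,1\}$. Write $\bar p=(1-p,p)$, $\mathbf 1=(1,1)^\top$ and $|\xi|=\xi\mathbf 1$. Extend a function $f$ on $[0,1]$ to nonnegative row vectors by $f(\xi)=|\xi|f(\xi_1/|\xi|)$, with value 0 at the zero vector. The gradient of this extension is
$$\nabla f(p)=\big(f(p)-pf'(p),\ f(p)+(1-p)f'(p)\big)^\top .$$

For a nonnegative matrix $M$, put $p*M=(\bar pM)_1/|\bar pM|$. If $M$ has positive entries, then in the coordinate $s=\operatorname{logit}p=\log\frac p{1-p}$ the map $p\mapsto p*M$ has derivative
$$\frac{M_{11}e^s}{M_{01}+M_{11}e^s}-\frac{M_{10}e^s}{M_{00}+M_{10}e^s}\in(-1,1),\quad\text{with the sign of }\det M. \tag{1}$$

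### Kernels

Call a random nonnegative matrix $M$ a *kernel* if $\mathbb EM$ is stochastic and the operator $Tf(p)=\mathbb Ef(\bar pM)$ does not increase Lipschitz constants. Such a $T$ is a Markov operator, and it preserves continuous, convex and affine functions. Stochastic matrices are kernels. So are mixtures and independent products of kernels.

Let $\ell_0,\ell_1$ be the densities of $\nu_{a,0},\nu_{a,1}$ with respect to their average. Draw the signal from this average and set
$$M_a=\operatorname{diag}(\ell_0,\ell_1)P_a .$$

**Lemma 3.** *$M_a$ is a kernel.*

*Proof.* It suffices to treat $\operatorname{diag}(\ell_0,\ell_1)$ and, by approximation, $f\in C^1$. For $0<p<1$ put $q=(1-p)\ell_0+p\ell_1$ and $F=p\ell_1/q$. Since $\mathbb E(\ell_1-\ell_0)=0$,
$$(Tf)'(p)=\mathbb E\Big[(\ell_1-\ell_0)\big(f(F)-f(p)\big)+\frac{\ell_0\ell_1}{q}f'(F)\Big].$$
We have $(\ell_1-\ell_0)(F-p)\ge0$. So the absolute value of the right side is at most $\operatorname{Lip}(f)$ times the same expression for $f=\mathrm{id}$. That expression equals 1, because $T\,\mathrm{id}=\mathrm{id}$. ∎

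The proof of Theorem 1 uses only the following properties of the kernels. In case (A), $\det M_a\ge0$ almost surely. In case (B), $\det M_a\le0$ almost surely, and $M_a$ takes at most one nonsingular value. The theorem therefore also holds when the signal is emitted after the transition, so that $M_a=P_a\operatorname{diag}(\ell_0,\ell_1)$.

### Normalisation

Let $T_a$ be the operator of $M_a$. By standard dynamic programming (see [14]), the value is the unique bounded solution of
$$V=\max\{\bar pr_0+\lambda+\beta T_0V,\ \bar pr_1+\beta T_1V\}.$$
Subtract the value of permanent passivity, which is affine in $p$. This leaves $D_\lambda$ unchanged. The passive reward becomes 0, and the active reward becomes $\bar pd-\lambda$, where
$$d=r_1-(I-\beta P_1)(I-\beta P_0)^{-1}r_0 .$$
If $d_0=d_1$, then $D_\lambda\equiv d_0-\lambda$, and Theorem 1 holds with constant $W$. Otherwise we relabel the states if necessary, rescale the rewards and shift $\lambda$. This gives the normalised problem
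$$V=\max(Q_0,Q_1),\quad Q_0=\beta T_0V,\quad Q_1=p-\lambda+\beta T_1V,\quad D=Q_1-Q_0 . \tag{2}$$

Value iteration shows that $V$ is convex and that $\operatorname{Lip}(V)\le1/(1-\beta)$. Hence
$$|D_\lambda(p)-(p-\lambda)|\le\beta/(1-\beta). \tag{3}$$
By contraction, $V$ and $D$ depend continuously on $(\beta,\lambda)$ in the supremum norm. They also converge uniformly when the kernels are approximated so that $T_a^\varepsilon f\to T_af$ uniformly for each continuous $f$. Indeed,
$$\|V^\varepsilon-V\|\le\frac{\beta}{1-\beta}\max_a\|T_a^\varepsilon V-T_aV\| .$$

**Lemma 4.**

(i) *If $D\le0$ everywhere or $D\ge0$ everywhere, then $D$ is affine with positive slope.*

(ii) *Let $f$ be convex, Lipschitz and nonconstant. Suppose that $f=\beta T_0f$ near 0 and $f=sp-b+\beta T_1f$ near 1. Then $s>0$ and $f'(1)-f'(0)\ge(1-\beta)s/2$.*

*Proof.* (i) In the first case $V=0$ and $D=p-\lambda$. In the second case $V$ is the affine value of permanent activity, and $D$ has slope $(1-\beta\det\mathbb EM_0)/(1-\beta\det\mathbb EM_1)$.

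(ii) Let $L=\operatorname{Lip}(f)=\max(|f'(0)|,|f'(1)|)>0$. We have $|f'(0)|\le\beta L$ and $f'(0)\le f'(1)$, so $f'(1)=L$. Also $|L-s|\le\beta L$. Therefore $0<s\le2L$ and $f'(1)-f'(0)\ge(1-\beta)L$. ∎

The next lemma reduces indexability to a statement about each fixed subsidy.

**Lemma 5.**

(i) *For each $z\in[0,1]$ there is at most one $\lambda$ such that $D_\lambda\le0$ on $[0,z]$ and $D_\lambda\ge0$ on $[z,1]$.*

(ii) *The conclusion of Theorem 1 holds for (2) if, for every $\lambda$,*
$$p<q,\quad D_\lambda(p)\ge0\quad\Longrightarrow\quad D_\lambda(q)>0. \tag{SC}$$

*Proof.* (i) Suppose that $\lambda\ne\lambda'$ both have this property. The Lipschitz function $Z=(V_\lambda-V_{\lambda'})/(\lambda'-\lambda)$ satisfies $Z=\beta T_0Z$ on $[0,z]$ and $Z=1+\beta T_1Z$ on $[z,1]$. Hence $\operatorname{Lip}(Z)\le\beta\operatorname{Lip}(Z)$, so $Z$ is constant. At $z$ we get $\beta Z=1+\beta Z$, a contradiction.

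(ii) Fix $p$. By (3) and continuity, $\lambda\mapsto D_\lambda(p)$ has a zero. By (SC) and (i) this zero is unique; call it $W(p)$. The sign formula now follows from (3). The sets $\{W>\lambda\}=\{D_\lambda>0\}$ and $\{W<\lambda\}=\{D_\lambda<0\}$ are open, so $W$ is continuous. By (SC) it is strictly increasing. ∎

## 3. Proof of Theorem 1(A)

Call a kernel $M$ *regular* if:

* almost surely it has positive entries and nonnegative determinant; and
* for each $p\in[0,1]$, the law of $p*M$ has no atoms and gives positive mass to every nonempty open subinterval of $(0,1)$.

A convex function is differentiable outside a countable set. So, for a regular kernel and a convex Lipschitz $f$, dominated convergence shows that $Tf\in C^1[0,1]$ and
$$\nabla Tf(p)=\mathbb E\big[M\,\nabla f(p*M)\big]. \tag{4}$$
Moreover, when convex functions converge, their subgradients converge at interior points where the limit is differentiable. For regular kernels, (4) therefore shows that $D'(p)$ is jointly continuous in $(\beta,p)\in[0,1)\times[0,1]$.

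### 3.1 The main estimate

The following proposition turns a weak threshold structure into a quantitative one.

**Proposition 6.** *Let both kernels be regular. Let $V=\max(Q_0,Q_1)$, where $Q_a=\bar pr_a+\beta T_aV$ and $r_0,r_1$ are arbitrary. Put $D=Q_1-Q_0$. Suppose that $D\le0$ on $[0,z]$ and $D\ge0$ on $[z,1]$, where $0<z<1$. Put $k=D'(z)\ge0$. Then:*

(a) $V'(z-)-V'(0)\le k/(1-\beta)^2$;

(b) *if $k>0$, then $D(x)\le-(1-\beta)^2(1-z)\,k\,(z-x)$ for $0\le x\le z$.*

*Proof.* Define $\alpha=\nabla Q_0$ on $[0,z]$ and $\alpha=\nabla Q_1$ on $(z,1]$. This is the gradient of $V$, taken from the left at $z$, and it is bounded. As measures, $d\alpha_0=-p\,dV'$ and $d\alpha_1=(1-p)\,dV'$. Thus $\alpha_0$ is nonincreasing, and $\alpha_1$ is nondecreasing with a jump of $(1-z)k$ at $z$.

Let $B_1,B_2,\dots$ be independent copies of $\beta M_1$, and put $N_t=B_1\cdots B_t$, with $N_0=I$. Terms evaluated at an infinite stopping time are taken to be zero. Since $\beta^{-t}N_t\mathbf 1$ is a nonnegative martingale,
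$$\mathbb EN_t\mathbf 1=\beta^t\mathbf 1,\qquad \mathbb EN_\sigma\mathbf 1\le\beta\mathbf 1\quad\text{for every stopping time }\sigma\ge1. \tag{5}$$
In particular, all series below converge absolutely. Put
$$\delta(p)=\nabla Q_1(p)-\alpha(p)=r_1+\mathbb E[B_1\alpha(p*B_1)]-\alpha(p). \tag{6}$$
Then $\delta=\nabla D$ on $[0,z]$ and $\delta=0$ on $(z,1]$. So $\bar p\,\delta(p)=D^-(p)$, where $D^-:=\min(D,0)$.

**Step 1: downward excursions are nested.** For $x,y\in(0,1)$ define
$$\sigma_x=\min\{t\ge1:x*N_t<x\},\qquad \Lambda(x)=\mathbb E\sum_{t<\sigma_x}N_t\mathbf 1,\qquad w(x)=\bar x\Lambda(x),$$
$$K(x,y)=\mathbb E\sum_{t<\sigma_x}N_t\big(\delta(y*N_t)+c(x)\mathbf 1\big),\qquad K(x)=K(x,x).$$
Here $1\le w(x)\le1/(1-\beta)$, and the number $c(x)\ge0$ is determined by the condition $\bar xK(x)=0$. It is the extra reward per period that makes it break even to use action 1 until the belief falls below $x$.

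For $x>z$ we have $c(x)=0$ and $K(x)=0$. Since there are no atoms, $c(z)=0$ and $K(z)=\nabla D(z)$. In particular $K_1(z)=(1-z)k$.

Call $t$ a *ladder time* of the path $Y_t=y*N_t$ if $Y_t<Y_s$ for all $s<t$. The time $t=0$ is included. Let $\sigma$ be a stopping time that is a ladder time whenever it is finite. Splitting the path at its ladder times gives, for any constant $c$,
$$\mathbb E\sum_{t<\sigma}N_t\big(\delta(Y_t)+c\mathbf 1\big)=\mathbb E\sum_{\substack{t<\sigma\\ t\text{ ladder}}}N_t\Big(K(Y_t)+\big(c-c(Y_t)\big)\Lambda(Y_t)\Big). \tag{7}$$

We claim that (7) applies to $\sigma=\sigma_x$ whenever $x\le y$. Put $X_t=x*N_t$. By (1), the gap $\operatorname{logit}Y_t-\operatorname{logit}X_t$ is nonnegative and nonincreasing. For $s<\sigma_x<\infty$ we have $X_{\sigma_x}<x\le X_s$. Hence $Y_{\sigma_x}<Y_s$, which proves the claim. Note also that $Y_t\ge x$ for $t<\sigma_x$.

**Step 2: the derivative of $c$.** We show that $c$ and $K$ are continuous on $(0,z]$, and that $c$ has there the left derivative
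$$c'_-(x)=-\frac{K_1(x)}{(1-x)\,w(x)}. \tag{8}$$

Fix $x\in(0,z]$. Almost surely $X_t\notin\{x,z\}$ for all $t\ge1$. So, for each $t$, the indicator of $\{t<\sigma_u\}$ converges almost surely to that of $\{t<\sigma_x\}$ as $u\to x$. Continuity follows by dominated convergence.

Now let $u\uparrow x$. Since $\bar uK(u)=0$,
$$\bar xK(u,x)=\mathbb E\sum_{t<\sigma_u}\Big(D^-(\bar xN_t)-D^-(\bar uN_t)+c(u)(\bar x-\bar u)N_t\mathbf 1\Big).$$
By dominated convergence, this equals $(x-u)\big(K_1(x)-K_0(x)+o(1)\big)$. On the other hand, (7) gives
$$\bar xK(u,x)=\mathbb E\sum_{\substack{t<\sigma_u\\ t\text{ ladder for }X}}|\bar xN_t|\,w(X_t)\big(c(u)-c(X_t)\big).$$
The term $t=0$ is $w(x)(c(u)-c(x))$. Every other term has $\sigma_x\le t<\sigma_u$ and $X_t\in[u,x]$, and the total expected weight of these terms tends to 0. With $m(u)=\sup_{[u,x]}|c-c(x)|$, we obtain
$$w(x)\big(c(u)-c(x)\big)=(x-u)\big(K_1(x)-K_0(x)+o(1)\big)+o(1)\,m(u).$$
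Taking suprema in this relation gives $m(u)=O(x-u)$. The last term is therefore $o(x-u)$. Finally, $\bar xK(x)=0$ gives $K_1(x)-K_0(x)=K_1(x)/(1-x)$. This proves (8).

**Step 3: a common sign.** Call $x\in(0,z]$ *good* if $K_1(y)\ge0$ and $c(y)\le c(x)$ for all $y\in(x,1)$. The point $z$ is good.

Let $x$ be good and let $y\in(x,1)$. We claim that $K_1(x,y)\ge0$. Expand $K(x,y)$ by (7). Almost surely, all the points $Y_t$ that occur are greater than $x$. So the terms containing $\Lambda$ are nonnegative, and each $K(Y_t)$ is a nonnegative multiple of $(-Y_t,1-Y_t)^\top$. A direct calculation gives
$$N_t\binom{-Y_t}{1-Y_t}=\frac{\det N_t}{|\bar yN_t|}\binom{-y}{1-y}.$$
Since $\det N_t\ge0$, the claim follows.

Write $N=N_{\sigma_x}$. Telescoping (6) gives
$$K(x,y)-K(x)=\mathbb E\big[N\big(\alpha(y*N)-\alpha(x*N)\big)\big]-\big(\alpha(y)-\alpha(x)\big).$$
Take component 1. We have $y*N\ge x*N$, and $\alpha_0$ is nonincreasing. Together with $K_1(x,y)\ge0$, this yields
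$$K_1(x)\ \ge\ \alpha_1(y)-\alpha_1(x)-\mathbb E\big[N_{11}\big(\alpha_1(y*N)-\alpha_1(x*N)\big)\big]. \tag{9}$$

**Step 4: interchange with an upward excursion.** Keep $x$ good. Let $G_t$ be the successive products of independent copies of $\beta M_0$, independent of the $B_i$. Put
$$\tau=\min\{t\ge1:x*G_t>z\},\qquad G=G_\tau,\qquad \Omega=\mathbb EG_{11}.$$
By regularity and the analogue of (5), $0<\Omega\le\beta$.

For $u\in[0,x]$ and $t<\tau$ we have $u*G_t\le x*G_t\le z$. At these points $\alpha=\nabla Q_0$. Iterating (4) up to time $\tau$ gives
$$\alpha(u)=R+\mathbb E[G\,\alpha(u*G)],\qquad R=\mathbb E\sum_{t<\tau}G_tr_0 ,$$
where $R$ does not depend on $u$. Consequently, for $u\in[0,x]$,
$$\psi(u):=\mathbb E\big[G_{11}\big(\alpha_1(u*G)-\alpha_1(u)\big)\big]=(1-\Omega)\alpha_1(u)-\mathbb E[G_{10}\,\alpha_0(u*G)]-R_1 .$$
The second expression shows that $\psi-(1-\Omega)\alpha_1$ is nondecreasing. Hence $\psi$ is nondecreasing. The first expression shows that $\psi(0)\ge0$. Using these facts and $x\le z<x*G$, we get
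$$\psi(x)\ge(1-\beta)\big(\alpha_1(x)-\alpha_1(0)\big),\qquad \psi(x)\ge\Omega(1-z)k. \tag{10}$$

Suppose both excursions are finite. Let $g$ and $n$ be the maps induced by $G$ and $N$ on log-odds, and let $s=\operatorname{logit}x$. Then $n(s)\le s\le g(s)$, so (1) gives
$$n(g(s))\le n(s)+g(s)-s\le g(n(s)).$$
In other words, going up and then down ends no higher than going down and then up:
$$(x*G)*N\le(x*N)*G. \tag{11}$$

Now put $y=x*G$ in (9), multiply by $G_{11}$, and take expectations. By (11), the monotonicity of $\alpha_1$ and $\psi$, and (5),
$$\Omega K_1(x)\ \ge\ \psi(x)-\mathbb E[N_{11}\,\psi(x*N)]\ \ge\ (1-\beta)\psi(x). \tag{12}$$

**Step 5: conclusion.** Apply (12) and (10) at the good point $z$:
$$(1-z)k\ \ge\ \Omega K_1(z)\ \ge\ (1-\beta)^2\big(\alpha_1(z)-\alpha_1(0)\big)\ \ge\ (1-\beta)^2(1-z)\big(V'(z-)-V'(0)\big).$$
This proves (a).

Now assume $k>0$. By (12) and (10), every good $x$ satisfies
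$$K_1(x)\ge(1-\beta)(1-z)k>0. \tag{13}$$
Let $x_*=\inf\{x\in(0,z]:K_1>0\text{ on }[x,z]\}$, and suppose that $x_*>0$. A continuous function with nonpositive left derivative is nonincreasing. So (8) shows that $c$ is nonincreasing on $[x_*,z]$, and hence $x_*$ is good. By (13) and the continuity of $K$, this contradicts the definition of $x_*$. Thus $x_*=0$, and every $x\in(0,z]$ is good.

From (8), (13) and $c(z)=0$ we obtain
$$c(x)\ge(1-\beta)^2(1-z)k\,(z-x).$$

It remains to compare $D$ with $c$. In the identity $\bar xK(x)=0$, the term $t=0$ equals $D(x)+c(x)$. Given $B_1$ with $X_1\ge x$, the time $\sigma_x-1$, if finite, is a ladder time of the path started at $X_1$. By (7), the remaining terms are therefore a nonnegatively weighted sum of the quantities $c(x)-c(X_t)$ with $X_t\ge x$. These quantities are nonnegative. Hence $D(x)\le-c(x)$. This proves (b) for $x>0$, and the case $x=0$ follows by continuity. ∎

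**Corollary 7.** *Consider (2) with regular kernels. Suppose that $D\le0$ on $[0,z]$ and $D\ge0$ on $[z,1]$, where $0<z<1$. Then*
$$D'(z)\ge\tfrac16(1-\beta)^3,\qquad |D(p)|\ge\tfrac16(1-\beta)^5\,z(1-z)\,|p-z|\quad\text{for all }p. \tag{14}$$

*Proof.* Exchanging both the states and the actions replaces $D(p)$ by $-D(1-p)$ and preserves regularity. So Proposition 6 applies on both sides of $z$. The jump of $V'$ at $z$ is $k$, so part (a) gives $V'(1)-V'(0)\le3k/(1-\beta)^2$.

The function $V$ is nonconstant, since otherwise $V=Q_1$ would have slope 1 near $p=1$. Lemma 4(ii) gives $V'(1)-V'(0)\ge(1-\beta)/2$. This proves the first inequality. The second follows from part (b), applied on both sides. ∎

### 3.2 Continuation in the discount factor

Fix regular kernels and $\lambda$ in (2). Let $\mathcal S$ be the set of $\beta\in[0,1)$ for which $D'>0$ at every zero of $D$ in $[0,1]$. For $\beta\in\mathcal S$, property (SC) holds.

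We have $0\in\mathcal S$. The set $\mathcal S$ is open in $[0,1)$, because $D$ and $D'$ are jointly continuous and $[0,1]$ is compact.

It is also closed. Let $\beta_n\in\mathcal S$ converge to $\beta\in(0,1)$. Along a subsequence the corresponding thresholds converge to some $z\in[0,1]$. At $\beta$ we then have $D\le0$ on $[0,z)$ and $D\ge0$ on $(z,1]$. If $0<z<1$, Corollary 7 gives $\beta\in\mathcal S$. If $z\in\{0,1\}$, Lemma 4(i) gives the same conclusion.

Hence $\mathcal S=[0,1)$.

### 3.3 Removing regularity

Let $M_a$ be any kernels with $\det M_a\ge0$. We may assume that $M_a\neq0$ almost surely: conditioning on this event and multiplying the matrix by its probability leaves $T_a$ unchanged. Put
$$S(\theta,u)=(1-\theta)I+\theta\,\mathbf 1\bar u ,$$
so that $p*S(\theta,u)=(1-\theta)p+\theta u$. Let $U$ be uniform on $(0,1)$. Let $\Theta$ equal 1 with probability $\varepsilon$, and equal $\varepsilon$ otherwise. Take $U$, $\Theta$ and $M_a$ independent. Then
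$$M_a^\varepsilon=S(\varepsilon,\tfrac12)\,M_a\,S(\Theta,U)$$
is a regular kernel, and $T_a^\varepsilon f\to T_af$ uniformly for each continuous $f$.

Thus $D^\varepsilon\to D$ uniformly in problem (2). By §3.2 each $D^\varepsilon$ has a threshold $z_\varepsilon\in[0,1]$. Pass to a subsequence with $z_\varepsilon\to z$. If $0<z<1$, the signs and the second bound in (14) pass to the limit and give (SC). If $z\in\{0,1\}$, Lemma 4(i) gives (SC). Lemma 5 completes the proof of Theorem 1(A). ∎

## 4. Proof of Theorem 1(B)

We prove that in (2), for every $\lambda$,
$$D_\lambda(q)-D_\lambda(p)\ge\tfrac14(1-\beta)^3(q-p)\qquad(p<q). \tag{15}$$
This implies (SC), and it is preserved under approximation of the kernels.

We may therefore assume that each $M_a$ has exactly one nonsingular value $A_a$, and that $A_a$ has positive entries and negative determinant. To arrange this, mix in the matrix $J$ with probability $\varepsilon$ if there is no nonsingular value. Then multiply on both sides by $S(\varepsilon,\frac12)$.

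By (1), the map $F_a(p)=p*A_a$ is strictly decreasing and has a unique fixed point $\pi_a$. For $p\ne\pi_a$, the point $F_a^2(p)$ lies strictly between $p$ and $\pi_a$.

Singular matrices contribute only affine terms to $T_af$. So the convex function $\beta T_a|\cdot-c|$ is piecewise affine, and its only possible kink is at $F_a^{-1}(c)$. It is also $\beta$-Lipschitz. It follows that there are weights $\omega_a(p)\in(0,\beta]$ with the following property. If $f''=\mu$ is a finite atomic measure on $(0,1)$, then $(\beta T_af)''$ is atomic and
$$(\beta T_af)''\{p\}=\omega_a(p)\,\mu\{F_a(p)\}. \tag{16}$$

**Step 1: a candidate value function.** Fix $z\in(0,1)$ that is not a fixed point of any nonempty composition of $F_0$ and $F_1$. This excludes only countably many points. Define $\Phi=F_0$ on $(0,z)$ and $\Phi=F_1$ on $(z,1)$. Let $\mathcal A$ consist of $z$ and all points whose $\Phi$-orbit reaches $z$.

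Suppose that $p$ and $\Phi(p)$ lie strictly on the same side of $z$. Then the closed interval between them is $\Phi$-invariant, so $p\notin\mathcal A$. Thus orbits in $\mathcal A$ *alternate sides* until they reach $z$. In particular, at most two points reach $z$ in exactly $n$ steps.

Define a measure on $\mathcal A$ by $\mu\{z\}=1$ and $\mu\{p\}=\omega_a(p)\mu\{\Phi(p)\}$, where $a=0$ for $p<z$ and $a=1$ for $p>z$. Its total mass is at most $2/(1-\beta)$.

Choose a convex function $V$ with $V''=\mu$. By (16), $V-\beta T_0V$ is affine on $[0,z]$, and $V-\beta T_1V$ is affine on $[z,1]$. Since $I-\beta\mathbb EM_0$ is invertible, we can add an affine function to $V$ so that
$$V=Q_0:=\beta T_0V\ \text{ on }[0,z],\qquad V=Q_1:=sp-b+\beta T_1V\ \text{ on }[z,1].$$
Lemma 4(ii) gives $0<s\le4/(1-\beta)^2$. Put $D=Q_1-Q_0$, so that $D(z)=0$.

**Step 2: the candidate is optimal.** We claim that for $p\in(z,1)$,
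$$\mu\big([F_0(p),F_0(z))\big)\le\mu([z,p]). \tag{17}$$
Note that $\Phi$ sends each atom other than $z$ to an atom of larger mass. There are three cases.

* *Case $\pi_0<z$.* The interval on the left of (17) lies below $z$. By alternation, $F_0$ maps its atoms injectively to atoms in $[z,F_0^2(p)]\subset[z,p]$.

* *Case $\pi_0>z$, with no atom in $(z,F_0(z))$.* Match $z$ with itself. If there are atoms in $[F_0(p),z)$, then $p>\pi_0$, and $F_0$ maps them injectively to atoms in $(z,F_0^2(p)]\subset(z,p]$.

* *Case $\pi_0>z$, with an atom $c\in(z,F_0(z))$.* By alternation, $F_1(c)\le z$. Every point below $z$ is then sent above $c$, and next strictly below $z$ again. So there are no atoms below $z$, and $\mathcal A=\{z,c\}$. If $F_0(p)>z$, the left side of (17) is at most $\mu\{c\}\le\mu\{z\}$. Otherwise $p>F_0^2(p)\ge F_0(z)>c$, and $[z,p]$ contains both atoms.

This proves (17). By the choice of $z$ we have $F_0(z)\notin\mathcal A$, so $Q_0$ has no kink at $z$. For $p>z$, (16) and (17) now give
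$$D'(p+)=\mu([z,p])-Q_0''((z,p])\ge(1-\beta)\mu([z,p])\ge1-\beta .$$
Exchanging the states and the actions gives the same bound for $p<z$. Hence $V=\max(Q_0,Q_1)$.

Dividing by $s$, we obtain a solution of (2) with $\lambda=b/s$. It satisfies (15) and $D_\lambda(z)=0$.

**Step 3: all subsidies are covered.** Let $\Gamma$ be the set of pairs $(z,\lambda)\in[0,1]\times\mathbb R$ that satisfy (15) and $D_\lambda(z)=0$. It is closed, and it is bounded by (3). By Step 2 its projection to $[0,1]$ is dense, hence equal to $[0,1]$. By Lemma 5(i), $\Gamma$ is the graph of a function $\lambda(z)$. This function is continuous because its graph is compact.

Thus (15) holds for every $\lambda$ between $\lambda(0)$ and $\lambda(1)=1$. For $\lambda\ge1$ we have $D_\lambda=p-\lambda$. For $\lambda\le\lambda(0)$, permanent activity is optimal and $D_\lambda=D_{\lambda(0)}+\lambda(0)-\lambda$. So (15) holds for every $\lambda$, and Lemma 5 completes the proof. ∎

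## 5. Proof of Theorem 2

When the state alternates, waiting one period reverses the direction of the experiment. Near the point where the controller gives up, the experiment with the smaller immediate reward can be the better one. Che and Mierendorff [1] study a related effect in the allocation of attention.

Use the normalisation (2), so that the actual subsidy is $\rho_0+(\rho_1-\rho_0)\lambda$. Put
$$\gamma=\tfrac{11}{10},\qquad p_j=\frac{\gamma^j}{1+\gamma^j},\qquad q_j=\rho_0(1-p_j)+\rho_1p_j\qquad(j\in\mathbb Z).$$
We have $\rho_1/\rho_0=\gamma$ and $(1-\rho_1)/(1-\rho_0)=\gamma^{-2}$. So a success changes $j$ to $j+1$, and a failure changes it to $j-2$. The transition then reverses the sign of $j$.

Take
$$\lambda=\lambda_H:=1-(1-\beta^2)H,\qquad H\in\{107,108\},$$
with $\beta$ close enough to 1 that $0<\lambda<1$. Since $V\ge0$ and $Q_0(p)=\beta V(1-p)$,
$$V(p)=\max\{0,\ Q_1(p),\ \beta Q_1(1-p)\}. \tag{18}$$
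We first solve the limit of (18) as $\beta\to1$, and then prove convergence.

**Step 1: the limit equation.** For an even function $U$ on $\mathbb Z$, put
$$\mathcal BU(j)=-(1-p_j)+q_jU(j+1)+(1-q_j)U(j-2).$$
We construct an even solution of
$$U(j)=\max\{0,\ \mathcal BU(j),\ \mathcal BU(-j)\}. \tag{19}$$

Set $U(j)=H-(1-p_j)g(j)$, where $g(0)=2H$, $g(-j)=\gamma^{-j}g(j)$, and
$$d_j:=g(j)-g(j-1)=\frac{331}{32}+t\Big(-\frac{11}{21}\Big)^{j-1}\qquad(j\ge1).$$
Here
$$t=\frac{9261}{54560}\ \text{ if }H=107,\qquad t=\frac{39}{352}\ \text{ if }H=108 .$$
In both cases $0<t\le9261/54560<0.17$.

The function $U$ is even, $U(0)=0$, $U\le H$, and $U(j)\to H$ as $|j|\to\infty$. For $j\ge1$ we have
$$0<d_j<10.52<H/10\le H(\gamma^j-\gamma^{j-1}).$$
Hence $g(j)<H(1+\gamma^j)$, that is, $U(j)>0$.

For $j\ge0$ write $U(j)-\mathcal BU(\pm j)=(1-p_j)E_\pm(j)$. Bayes' rule gives
$$E_+(j)=1+\rho_0\,g(j+1)+(1-\rho_0)\,g(j-2)-g(j),$$
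$$E_-(j)=\gamma^j+\rho_1\,g(j-1)+(1-\rho_1)\,g(j+2)-g(j).$$
Substituting the definition of $g$, we find
$$E_\pm(0)=\frac{331+310d_1+100d_2-42H}{331}>0,$$
$$E_+(1)=\frac{11}{331}\Big(\frac{6951}{32}-11t-2H\Big),\qquad E_+(j)=0\quad(j\ge2),$$
$$E_-(j)=\gamma^j-\frac{31}{32}-\frac{341}{441}\,t\Big(-\frac{11}{21}\Big)^{j-1}\quad(j\ge1).$$
The first inequality holds because $310d_1+100d_2>4240$ and $42H\le4536$. Also $\frac{341}{441}t\le\frac{21}{160}=\gamma-\frac{31}{32}$, with equality exactly when $H=107$. So $E_-(j)>0$ for $j\ge2$, and
$$E_-(1)=0<E_+(1)\ \text{ if }H=107,\qquad E_+(1)=0<E_-(1)\ \text{ if }H=108. \tag{20}$$
Thus $U$ solves (19).

**Step 2: $V(p_j)\to U(j)$ as $\beta\to1$.** A controller who sees the state earns $H$ from state 1 and $\beta H$ from state 0. In particular $V\le H$.

For a lower bound, use the following policy. At $j=0$, stop, that is, remain passive forever. At $j\ne0$, activate if $U(j)=\mathcal BU(j)$; otherwise wait one period and then activate.

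Compare this policy with the informed controller. An activation in state 0 loses $\lambda$. A wait in state 1 loses $1-\lambda$, and it is followed immediately by an activation in state 0. Stopping loses at most $H$. So the expected total loss is at most
$$\mathbb E[\text{number of activations in state }0]+H\,\mathbb P(\text{stop}).$$
At each activation, the nonnegative function $H-U$ equals the conditional probability of state 0 plus the expected next value of $H-U$. It equals $H$ on stopping. Iterating this identity shows that the displayed quantity is at most $H-U(j)$. Hence
$$V(p_j)\ge U(j)-(1-\beta)H .$$

Let $U^*$ be any subsequential pointwise limit of $j\mapsto V(p_j)$ as $\beta\to1$. By (18), it is even and solves (19). Also $U\le U^*\le H$, so $U^*-U$ is nonnegative and tends to 0 at infinity.

Suppose that $U^*-U$ has a positive maximum, and choose a maximiser $j$ with $|j|$ largest. Then $U^*(j)>0$. After replacing $j$ by $-j$ if necessary, we have $U^*(j)=\mathcal BU^*(j)$, while $U(j)\ge\mathcal BU(j)$. So $j+1$ and $j-2$ are also maximisers. One of them has larger absolute value than $j$, a contradiction. Hence $U^*=U$.

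**Step 3: the signs.** By Step 2, $Q_1(p_j)\to\mathcal BU(j)$. Take $H=107$ and $\beta$ close to 1. By (20) and $U(1)>0$,
$$\beta Q_1(p_{-1})>\max\{0,Q_1(p_1)\}.$$
By (18), it follows that $Q_0(p_1)\ge\beta Q_1(p_{-1})>Q_1(p_1)$, and that
$$Q_0(p_{-1})=\max\{0,\ \beta Q_1(p_1),\ \beta^2Q_1(p_{-1})\}<Q_1(p_{-1}).$$
At the beliefs 0 and 1 the two actions have the same continuation, so $D(0)=-\lambda$ and $D(1)=1-\lambda$. Therefore, at $\lambda=\lambda_{107}$,
$$D(0)<0,\qquad D(\tfrac{10}{21})>0,\qquad D(\tfrac{11}{21})<0,\qquad D(1)>0 .$$
No threshold policy, in either direction, is optimal.

For $H=108$ the roles of $p_1$ and $p_{-1}$ are exchanged. Thus
$$\lambda_{108}<\lambda_{107},\qquad D_{\lambda_{108}}(\tfrac{10}{21})<0<D_{\lambda_{107}}(\tfrac{10}{21}).$$
Raising the subsidy changes the unique optimal action at the belief $10/21$ from passive to active. So the arm is not indexable.

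All these inequalities are strict, and for fixed $\beta$ the function $D$ depends continuously on the transition matrices. They therefore persist for all transition matrices near $J$, including matrices with positive entries. ∎
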